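\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\leftrightarrow}
\newcommand{\ow}{\rightarrow}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\Hmax}{H_{\max}}
\newcommand{\Ccr}{C_{\mathrm{cr}}}
\newcommand{\Cfr}{C_{\mathrm{fresh}}}
\newcommand{\Csec}{C_{\mathrm{sec}}}
\newcommand{\Cdet}{C_{\mathrm{det}}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{Quantum Arbitrarily Varying Wiretap Channel:\\
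Two-Way Communication between Jammer and Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the secrecy capacities of the arbitrarily varying wiretap channel when the eavesdropper may report to the jammer after every channel use. Boche, Cai, Deppe, and N\"otzel left this scenario open. Our results cover all finite-dimensional quantum channels, with a quantum jammer and unlimited quantum memory.
If the common randomness reaches the adversary one channel use after it reaches the sender, she is no stronger than a memoryless adversary, and the known capacity formula remains valid.
If the randomness must instead stay secret, the capacity is given by a new multi-letter formula. It is attained with $O(\log n)$ key bits, and an Ahlswede dichotomy holds for codes without a key.
As an application we show that the two capacities differ even for classical channels: the first can be arbitrarily large while the second is arbitrarily small.
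\end{abstract}

\tableofcontents

\section{Introduction}

A link that has to be both reliable and confidential faces two opponents: a jammer who disturbs the transmission and an eavesdropper who listens to it. The theory of arbitrarily varying wiretap channels treats both at once. Its capacity formulas assume, however, that information flows between the opponents in one direction only. The jammer may tell the eavesdropper what he does, but she may not tell him what she has seen. Nothing physical enforces this, since a single device can listen and jam. Our goal is to remove the assumption.

Boche, Cai, Deppe, and N\"otzel proved the Ahlswede dichotomy for arbitrarily varying classical-quantum wiretap channels in \cite{BCDN1}. In \cite{BCDN2} they determined the common randomness assisted secrecy capacity and proved its continuity. They observed that an eavesdropper who knows the shared randomness would make it worthless by passing it to the jammer. As a task for future work they posed the case in which the opponents communicate in both directions and the code must protect the randomness as well as the message.

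In this paper we solve that problem. We merge the opponents into one adversary with a quantum memory. Before each channel use she prepares a quantum jamming signal, and afterwards she receives the eavesdropper's output. We call this a \emph{two-way attack}. The capacity turns out to depend on the kind of randomness available.
\begin{itemize}
\item With \emph{fresh} randomness, which the adversary learns one channel use late, two-way attacks are no stronger than memoryless ones (Theorem~\ref{thm:fresh}). In particular the formula of \cite{BCDN2} remains valid.
\item With randomness that must \emph{remain secret}, which is the question of \cite{BCDN2}, we obtain a different formula (Theorem~\ref{thm:secret}). A key of $O(\log n)$ bits attains it, and no longer key does better. The theorem also covers keys that are used up at a positive rate.
\item With \emph{no} shared randomness, the capacity is either zero or equal to the capacity with a secret key (Corollary~\ref{cor:det}).
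\end{itemize}

The methods of \cite{BCDN2} do not reach this setting. They take a union bound over exponentially many state sequences, whereas the adaptive quantum strategies form a continuum of exponentially large dimension. We use two other tools. The first extends Ahlswede's robustification technique to two-way attacks: if the inputs are sent in random order, every such attack is exactly reproduced, up to a polynomial factor, by post-processing one fixed non-adaptive attack. The second is a code whose input does not depend on its key when the key is unknown, and which returns the key unexposed so that it can be used again.

\medskip

The \emph{arbitrarily varying channel} goes back to \cite{BBT}. Ahlswede showed that its deterministic capacity is either zero or equal to its randomness assisted capacity \cite{Ahl1}, and the two cases are separated by symmetrizability \cite{CN}. For the robustification technique see \cite{Ahl2}. Classical-quantum channels were treated in \cite{AB}, and quantum jammers without an eavesdropper in \cite{BDNW}.

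The \emph{wiretap channel} is due to \cite{Wyn} and \cite{CK}. Its quantum version was solved in \cite{CWY} and \cite{Dev}.

For classical \emph{arbitrarily varying wiretap channels}, bounds and capacity formulas were given in \cite{BBS}, \cite{WNB}, \cite{NWB}, and \cite{GCP}. The results of \cite{BCDN2} were extended to secret keys and to a jammer who knows the shared randomness in \cite{BCDN3}, and to quantum inputs in \cite{BCDN4}. In these papers the state sequence does not depend on the eavesdropper's outputs. Jammers who know the codeword in advance are studied in \cite{BCC} and \cite{JWJB}, and a sender who monitors the jammer in \cite{TBY}. Closest in spirit to our model are the classical adversaries of \cite{WS}, who read some symbols and corrupt others, and of \cite{DJL}, who jam after seeing a noisy version of the whole codeword. We know of no earlier capacity formula for two-way attacks on a general channel, classical or quantum.

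Our tools build on earlier ideas. The fixed attack is the de Finetti state of the postselection technique \cite{CKR}. The simulation uses optimal probabilistic port-based teleportation \cite{IH}, \cite{SSMH}, \cite{MSK}, whose resource state and success probability are known. Reuse of the remaining ports was studied in \cite{SHO} and \cite{Kop}, and port-based teleportation has served to remove adaptivity before, for instance in \cite{PLLP} and \cite{AN}. Here $n$ adaptive channel uses consume exactly $n$ ports, and the random port plays the part of the random order. Building a wiretap code by inverting a hash function follows \cite{RR1} and \cite{BT}, and key recycling goes back to \cite{BBB} (see also \cite{BT}). Adaptivity between blocks is controlled by generalised entropy accumulation \cite{MFSR}.

As an application we ask whether the eavesdropper's reports really cost anything. We give classical channels, with no jamming of the receiver at all, whose secrecy capacity drops from an arbitrarily large value to an arbitrarily small one. The reason is that staying unpredictable to an observer consumes entropy, as is familiar from repeated games \cite{GV}. It follows that Ahlswede's elimination of randomness fails under two-way attacks, and that the capacity is far from additive.

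\medskip

The rest of the paper is arranged as follows.

Section~\ref{sec:prelim} contains the definitions and the known results that we use.

Section~\ref{sec:robust} proves the robustification theorem for two-way attacks.

Section~\ref{sec:code} constructs the code that returns its key.

Section~\ref{sec:capacity} contains the main results, the capacity formulas.

Section~\ref{sec:gap} applies them to continuity and to the gap between the capacities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notations}

All quantum systems are finite-dimensional and logarithms are to base $2$. A random variable is identified with a diagonal state. We write $H$ for the von Neumann entropy, $I$ for the mutual information, $D(\cdot\|\cdot)$ for the relative entropy, and $h$ for the binary entropy. Two operators are \emph{$\epsilon$-close} if $\frac12\|\rho-\sigma\|_1\le\epsilon$. For $\epsilon$-close states on $XY$ we have \cite{Win}
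\begin{equation}\label{eq:afw}
|H(X|Y)_\rho-H(X|Y)_\sigma|\le 2\epsilon\log\dim X+(1+\epsilon)\,h\!\left(\tfrac{\epsilon}{1+\epsilon}\right).
\end{equation}

The min-entropy $\Hmin(X|Y)_\rho$ is the largest $\lambda$ such that $\rho\le 2^{-\lambda}\one\otimes\sigma$ for some state $\sigma$ on $Y$. The max-entropy is $\Hmax(X|Y)_\rho=\max_\sigma 2\log\|\sqrt{\rho}\sqrt{\one\otimes\sigma}\|_1$. The smooth entropies $\Hmin^\epsilon$ and $\Hmax^\epsilon$ are, respectively, the maximum and the minimum of these quantities over subnormalized states within purified distance $\epsilon$ of $\rho$. They are invariant under isometries on $Y$ and have the following properties (cf.\ \cite{Tom}).
\begin{itemize}
\item[(P1)] For a pure state on $XYY'$ we have $\Hmax^\epsilon(X|Y)=-\Hmin^\epsilon(X|Y')$.
\item[(P2)] A lower bound on $\Hmin^\epsilon(X|Y)$ that holds for finitely many states holds for their mixtures.
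\item[(P3)] $\Hmin^\epsilon(X|YC)\ge\Hmin^\epsilon(X|Y)-2\log\dim C$.
\end{itemize}
Property (P2) follows by mixing the smoothed states, since the fidelity is jointly concave. For (P3), extend the smoothed state to $C$ by Uhlmann's theorem and use $\tilde\rho_{XYC}\le(\dim C)\,\tilde\rho_{XY}\otimes\one_C$.

\begin{lemma}[Entropy accumulation, \cite{MFSR}]\label{lem:eat}
For every $w\in\mathbb N$ and $\delta>0$ there are $c>0$ and $m_0$ with the following property. Let $m\ge m_0$, and for $i=1,\dots,m$ let $\mathcal M_i$ be a channel from $Y_{i-1}$ to $U_iY_i$, where $\dim U_i=2^w$. Suppose that the output of $\mathcal M_i$ satisfies $H(U_i|Y_i\tilde Y)\ge\eta$ for every $i$, every system $\tilde Y$, and every input state on $Y_{i-1}\tilde Y$. Then, starting from any state on $Y_0$,
\[
\Hmin^\epsilon(U^m|Y_m)\ge m(\eta-\delta)\qquad\text{with }\epsilon=2^{-cm}.
\]
\end{lemma}

This is the case of \cite{MFSR} without a hidden memory, where the non-signalling condition is void. The exponential form is obtained as follows. For $1<\alpha<2$, the chain rule \cite[Lemma 1.2]{MFSR} bounds the sandwiched R\'enyi entropy $H_\alpha(U^m|Y_m)$ from below by $\sum_i\inf H_{1/(2-\alpha)}(U_i|Y_i\tilde Y)$. By \cite[Appendix B]{DFR}, $H_\beta\ge H-(\beta-1)\log^2(1+2^{w+1})$ for all $\beta>1$ close enough to $1$ in terms of $w$, and $\Hmin^\epsilon\ge H_\alpha-\log(2/\epsilon^2)/(\alpha-1)$. Choose $\alpha$ so that the first loss is at most $\delta/3$, and take $c=(\alpha-1)\delta/6$.

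We identify $\{0,1\}^\nu$ with the field $\mathbb F_{2^\nu}$ and write $[x]_\ell$ for the first $\ell$ bits of $x$. If $\xi$ is uniform on the nonzero field elements, then $\Pr([\xi x]_\ell=[\xi x']_\ell)\le2^{-\ell}$ for $x\ne x'$.

\begin{lemma}[Hashing, \cite{TSSR} and \cite{RR2}]\label{lem:hash}
Let $X$ be a random variable on $\{0,1\}^\nu$, let $Y$ be a quantum system, and let $\xi$ be as above and independent of $XY$.
\begin{itemize}
\item[1)] The state of $(\xi,[\xi X]_\ell,Y)$ is $\bigl(2\epsilon+2^{(\ell-\Hmin^\epsilon(X|Y))/2}\bigr)$-close to the state in which $[\xi X]_\ell$ is replaced by an independent uniform string.
\item[2)] A measurement on $Y$, chosen according to $\xi$ and $[\xi X]_\ell$, finds $X$ with error probability at most $2\epsilon+4\cdot2^{(\Hmax^\epsilon(X|Y)-\ell)/2}$.
\end{itemize}
\end{lemma}

Part 1) is the leftover hash lemma. We recall the argument for 2). Let $\tilde\rho$ attain $\Hmax^\epsilon(X|Y)_\rho$. By the Powers--St{\o}rmer inequality there is $0\le T\le\one$ with
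\[
\tr\tilde\rho(\one-T)+2^{-\ell}\tr(\one\otimes\rho_Y)T\le2^{-\ell/2}\bigl\|\sqrt{\tilde\rho}\sqrt{\one\otimes\rho_Y}\bigr\|_1\le2^{(\Hmax^\epsilon(X|Y)-\ell)/2}.
\]
Replacing $\tilde\rho$ by $\rho$ costs at most $\epsilon$, after which we may dephase $T$ to $\sum_x|x\rangle\langle x|\otimes T_x$. Use the square-root measurement of those $T_x$ whose index has the given hash value. By the Hayashi--Nagaoka inequality \cite{HN} its error probability is at most $2\tr\rho(\one-T)+4\cdot2^{-\ell}\tr(\one\otimes\rho_Y)T$.

\subsection{Communication Scenarios and Code Concepts}

\begin{definition}
An \textbf{arbitrarily varying wiretap channel} is a quantum channel $N$ from $AS$ to $BE$. The sender supplies $A$, the receiver obtains $B$, and the adversary supplies $S$ and obtains $E$. We put $d:=\dim S$.
\end{definition}

The classical-quantum channel $\{(W_t,V_t):t\in\theta\}$ of \cite{BCDN2} is the case in which $N$ measures $A$ and $S$, obtains a letter $x$ and a state $t$, and prepares a state on $BE$ with marginals $W_t(x)$ and $V_t(x)$. Any joint state with these marginals is allowed.

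\begin{definition}
A \textbf{two-way attack} of length $n$ consists of a state on a system $Z_0$ and channels $\Lambda_i$ from $Z_{i-1}$ to $S_iF_i$, where $Z_i:=E_iF_i$. The $i$th use of $N$ turns $A_iS_i$ into $B_iE_i$ and takes place between $\Lambda_i$ and $\Lambda_{i+1}$. The memories $F_i$ may have any finite dimension. The adversary's \textbf{view} is $Z:=Z_n$.

A \textbf{one-way attack} prepares a state on $S^nF$ in advance, and its view is $Z=E^nF$. It is \textbf{memoryless} if this state is $\varphi^{\otimes n}$ for a pure state $\varphi$ on $SS'$ with $\dim S'=d$.
\end{definition}

Every one-way attack is a two-way attack. The adversary knows $N$ and the code. She can therefore simulate any channel use whose input she is able to prepare, and we use this repeatedly.

\begin{definition}
An \textbf{$(n,J)$ code} with a shared random variable $\Gamma$ of finite range consists of states $\rho_{j,\gamma}$ on $A^n$ and, for each value $\gamma$ of $\Gamma$, a measurement $\{D^\gamma_j\}_{j=1}^J$ on $B^n$. The message $M$ is uniform on $\{1,\dots,J\}$ and independent of $\Gamma$.
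\end{definition}

The states may be mixed, so the sender has private randomness.

\begin{definition}\label{def:cap}
A rate $R$ is \textbf{achievable} if for every $\epsilon>0$ and all large $n$ there is an $(n,J)$ code with $\log J\ge n(R-\epsilon)$ whose error probability and leakage are at most $\epsilon$ under every admissible attack. The supremum of the achievable rates is the \textbf{secrecy capacity}. We distinguish four scenarios.
\begin{itemize}
\item[(a)] \textbf{Common randomness}, $\Ccr(N)$. The attacks are one-way and independent of $\Gamma$. The leakage is $I(M;Z\Gamma)$.
\item[(b)] \textbf{Fresh randomness}, $\Cfr(N)$. Here $\Gamma=(\Gamma_1,\dots,\Gamma_n)$, and the sender learns $\Gamma_i$ only just before she produces $A_i$. The attacks are two-way, and $\Lambda_i$ may depend on $\Gamma_1,\dots,\Gamma_{i-1}$. The leakage is $I(M;Z\Gamma)$.
\item[(c)] \textbf{Secret randomness}, $\Csec(N;G)$ for $G\ge0$. Here $\Gamma=(K,K')$, where $K$ is arbitrary and $K'$ takes at most $2^{nG}$ values. The attacks are two-way and independent of $\Gamma$. The leakage is $I(MK;Z)$.
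\item[(d)] \textbf{No shared randomness}, $\Cdet(N)$. This is (c) with constant $\Gamma$.
\end{itemize}
\end{definition}

For classical-quantum channels, (a) is the scenario solved in \cite{BCDN2}. In (c) the key $K$ must stay secret together with the message, while $K'$ may be used up. The problem posed in \cite{BCDN2} is to find $\Csec(N;0)$.

\begin{definition}
An \textbf{ensemble} $\cE$ of length $k$ is a random variable $U$ of finite range together with states $\rho_u$ on $A^k$. We put
\[
a_*(\cE):=\inf I(U;B^k),\qquad b_*(\cE):=\sup I(U;Z),
\]
where the attacks of length $k$ range over the two-way ($*=\,\tw$), the one-way ($*=\,\ow$), or the memoryless ($*=\iid$) ones. Finally,
\begin{equation}\label{eq:F}
F_*(N):=\sup_k\ \frac1k\ \sup_{\cE\text{ of length }k}\bigl(a_*(\cE)-b_*(\cE)\bigr).
\end{equation}
\end{definition}

Clearly $0\le F_\tw\le F_\ow\le F_\iid$. The supremum over $k$ in \eqref{eq:F} is also a limit. Indeed, for a product of two ensembles,
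\[
I(U_1U_2;B_1B_2)\ge I(U_1;B_1)+I(U_2;B_2),\qquad I(U_1U_2;Z)=I(U_1;Z)+I(U_2;Z|U_1).
\]
In each term on the right the adversary can simulate the other factor. So $a_*$ is superadditive and $b_*$ is subadditive, and Fekete's lemma applies.

\section{Robustification against Two-Way Attacks}\label{sec:robust}

Let $I$ be a set of $m$ indices. For a permutation $\sigma$ of $I$, let $P_\sigma$ be the corresponding operator on $(\mathbb C^d)^{\otimes I}$ and let $c(\sigma)$ be the number of cycles. We define
\[
T_I:=\sum_\sigma d^{c(\sigma)}P_\sigma,\qquad \tau_I:=\frac{T_I}{\tr T_I},\qquad g_m:=\binom{m+d^2-1}{m}\le(m+1)^{d^2-1},
\]
with $T_\emptyset=1$. Let $|\Omega\rangle:=\sum_{x=1}^d|xx\rangle$. The symmetric subspace of $(SS')^{\otimes m}$ has dimension $g_m$, and $T_I/m!$ is the partial trace of its projector over $S'^m$. This subspace contains $|\Omega\rangle^{\otimes m}$. Hence $T_I$ is positive definite, and
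\begin{equation}\label{eq:trace}
\tr T_I=m!\,g_m=d^2(d^2+1)\cdots(d^2+m-1).
\end{equation}
Since $T_I$ is a real symmetric matrix, the unit vector
\[
|\tau_I\rangle:=\bigl(\one_{S_I}\otimes\tau_I^{1/2}\bigr)\bigotimes_{j\in I}|\Omega\rangle_{S_jS'_j}
\]
has marginal $\tau_I$ on $S_I$. The one-way attack that prepares $|\tau_{\{1,\dots,n\}}\rangle$ is called the \textbf{de Finetti attack}. We write $\mathcal D$ for the resulting channel from $A^n$ to $B^nE^nS'^n$.

\begin{theorem}\label{thm:robust}
Let $\pi$ be a uniformly random permutation of $\{1,\dots,n\}$. In the $i$th channel use let the sender insert $A_{\pi(i)}$ and let the receiver store the output as $B_{\pi(i)}$. Fix a two-way attack in which $\Lambda_i$ may depend on $\pi(1),\dots,\pi(i-1)$, and let $\mathcal T$ be the resulting channel from $A^n$ to $B^nZ\pi$. Then there is a completely positive, trace non-increasing map $\Psi$ from $E^nS'^n$ to $Z\pi$ such that
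\begin{equation}\label{eq:robust}
\mathcal T=g_n\,(\id_{B^n}\otimes\Psi)\circ\mathcal D .
\end{equation}
\end{theorem}

\begin{proof}
We let the adversary start with the de Finetti attack and afterwards teleport her adaptive signals into the channel uses, which have already taken place.

\step{i) An Operator Inequality}
Let $S_0$ be a further $d$-dimensional system, let $T_I$ act on $S'_I$, and put $\Omega_j:=|\Omega\rangle\langle\Omega|_{S'_jS_0}$. The following inequality is the constraint satisfied by optimal probabilistic port-based teleportation \cite{IH}, \cite{SSMH}, \cite{MSK}. We give a direct proof.

\begin{lemma}\label{lem:pbt}
$\sum_{j\in I}\Omega_jT_{I\setminus j}\le T_I\otimes\one_{S_0}$.
\end{lemma}

Denote the left side by $\Xi$ and put $\Theta:=\sum_{j\in I}\Omega_j$. Every permutation of $I$ is uniquely of the form $\sigma$ or $(ij)\sigma$ with $i\ne j$, where $\sigma$ permutes $I\setminus j$. The first has one cycle more than $\sigma$ and the second has equally many. Therefore
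\[
T_I=\Bigl(d+\sum_{i\ne j}P_{(ij)}\Bigr)T_{I\setminus j}.
\]
We also have $\Omega_j^2=d\,\Omega_j$ and $\Omega_i\Omega_j=P_{(ij)}\Omega_j$ for $i\ne j$. As $T_{I\setminus j}$ commutes with $\Omega_j$, this gives $T_I\Omega_j=\Theta\,\Omega_jT_{I\setminus j}$. Summing over $j$ yields $T_I\Theta=\Theta\,\Xi$. Now $\Theta$ commutes with all permutations of $I$, hence with $T_I$, and so $\Theta\,\Xi=\Theta\,T_I$. Let $\Pi$ be the projector onto the support of $\Theta$. This support contains the range of $\Xi$. Thus $\Xi=\Pi\,\Xi=\Pi\,T_I\le T_I$, because $\Pi$ commutes with $T_I\ge0$. This proves the lemma.

\step{ii) One Teleportation Step}
For $|I|=m$ and $j\in I$ we define an operator from $S'_IS_0$ to $S'_{I\setminus j}$ by
\[
L_{I,j}:=(m+d^2-1)^{-1/2}\;\tau_{I\setminus j}^{1/2}\;\langle\Omega|_{S'_jS_0}\;\tau_I^{-1/2}.
\]
By \eqref{eq:trace}, $\tr T_I=(m+d^2-1)\tr T_{I\setminus j}$. Lemma~\ref{lem:pbt} therefore gives
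\[
\sum_{j\in I}L_{I,j}^\dagger L_{I,j}=T_I^{-1/2}\,\Xi\,T_I^{-1/2}\le\one .
\]
For every vector $|\psi\rangle$ we have $\langle\Omega|_{S'_jS_0}\bigl(|\Omega\rangle_{S_jS'_j}|\psi\rangle_{S_0}\bigr)=|\psi\rangle_{S_j}$, and hence
\begin{equation}\label{eq:teleport}
L_{I,j}\bigl(|\tau_I\rangle\otimes|\psi\rangle_{S_0}\bigr)=(m+d^2-1)^{-1/2}\,|\psi\rangle_{S_j}\otimes|\tau_{I\setminus j}\rangle .
\end{equation}
So outcome $j$ moves the content of $S_0$ to $S_j$ and leaves exactly the de Finetti state on the other indices.

\step{iii) The Simulation}
The map $\Psi$ prepares the attack's initial state on $Z_0$ and sets $I=\{1,\dots,n\}$. For $i=1,\dots,n$ it then does the following.
\begin{itemize}
\item It applies $\Lambda_i$, using the recorded values $\pi(1),\dots,\pi(i-1)$, and calls the jamming output $S_0$.
\item It applies the operation with Kraus operators $L_{I,j}$, $j\in I$, and records the outcome as $\pi(i)$.
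\item It sets $Z_i:=E_{\pi(i)}F_i$ and removes $\pi(i)$ from $I$.
\end{itemize}
By ii), $\Psi$ is completely positive and trace non-increasing.

Consider the branch with a given record $\pi$. Up to and including the $i$th teleportation, no operation of $\Psi$ touches $A_j$, $S_j$, or $E_j$ for $j=\pi(i)$. We may therefore postpone the use of $N$ with this index until just after that teleportation. By \eqref{eq:teleport} and induction on $i$, this use then receives $A_{\pi(i)}$ together with the signal produced by $\Lambda_i$, and its output $E_{\pi(i)}$ is handed to $\Lambda_{i+1}$. This is the real attack for the order $\pi$, multiplied by
\[
\prod_{m=1}^n\frac1{m+d^2-1}=\frac1{n!\,g_n}.
\]
In $\mathcal T$ each order has weight $1/n!$. Summing over $\pi$ gives \eqref{eq:robust}.
\end{proof}

\section{A Code That Returns Its Key}\label{sec:code}

\begin{theorem}\label{thm:code}
Let $*\in\{\tw,\iid\}$, $G\ge0$, and $R>0$. Suppose that an ensemble $\cE$ of length $k$ satisfies
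\begin{equation}\label{eq:rate}
kR<\min\{a_*(\cE),\ a_*(\cE)-b_*(\cE)+kG\}.
\end{equation}
Then there is $c>0$ such that for all large $m$ there is a $(km,2^{\lfloor kmR\rfloor})$ code with independent uniform keys $K$ of $O(m)$ bits and $K'$ of at most $kmG$ bits that has the following properties for every message $j$.
\begin{itemize}
\item[1)] The error probability is at most $2^{-cm}$.
\item[2)] The state of $KZ$ is $2^{-cm}$-close to $\rho_K\otimes\omega$, where $\omega$ is a state that depends on the attack but not on $j$.
\end{itemize}
For $*=\,\tw$ this holds under every two-way attack that is independent of the keys. For $*=\iid$ it holds under the de Finetti attack.
\end{theorem}

\begin{proof}
By \eqref{eq:afw}, $a:=a_*(\cE)$ and $b:=b_*(\cE)$ are continuous in the distribution of $U$. So we may assume that all its probabilities are dyadic. Splitting a value of $U$ into several values with the same state changes neither $a$ nor $b$. We may thus assume that $U$ is uniform on $\{0,1\}^w$ with $w\ge b+1$. We fix $\delta\in(0,\frac12)$ such that $4\delta$ is smaller than the difference between the two sides of \eqref{eq:rate}.

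\step{i) Entropy Bounds for Independent Inputs}
Let $U_1,\dots,U_m$ be independent copies of $U$, and send $\rho_{U_i}$ in the $i$th group of $k$ channel uses. We claim that for some $c_0>0$, all large $m$, and $\epsilon=2^{-c_0m}$, each of the attacks in question satisfies
\begin{equation}\label{eq:entropies}
\Hmin^\epsilon(U^m|Z)\ge m(w-b-\delta),\qquad\Hmax^\epsilon(U^m|B^{km})\le m(w-a+\delta).
\end{equation}

First let $*=\,\tw$ and put $Y_i:=Z_{ki}$. After we discard the receiver's outputs, the $i$th group is a channel from $Y_{i-1}$ to $U_iY_i$. Started on any state of $Y_{i-1}\tilde Y$, it is a two-way attack of length $k$ with view $Y_i\tilde Y$. Hence $H(U_i|Y_i\tilde Y)\ge w-b$, and Lemma~\ref{lem:eat} gives the first bound.

For the second bound we purify all prepared states, including $U_i$, and replace all channels by Stinespring isometries. Let $Y'_i$ consist of $Z_{ki}$ and all purifying systems introduced so far, so that $U^iB^{ki}Y'_i$ is pure. After we discard its outputs $B_{(i)}$, the $i$th group is a channel from $Y'_{i-1}$ to $U_iY'_i$. For a pure input on $Y'_{i-1}\tilde Y$ the state on $U_iB_{(i)}Y'_i\tilde Y$ is pure, so
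\[
H(U_i|Y'_i\tilde Y)=-H(U_i|B_{(i)})\ge a-w .
\]
By strong subadditivity the same bound holds for mixed inputs. Lemma~\ref{lem:eat} gives $\Hmin^\epsilon(U^m|Y'_m)\ge m(a-w-\delta)$, and (P1) gives the second bound.

Now let $*=\iid$ and $n=km$. Under a memoryless attack $\varphi^{\otimes n}$ each group prepares its own copies of $\varphi$ and leaves the earlier systems untouched. The argument above, with $\delta/2$ in place of $\delta$, then shows
\[
\Hmin^\epsilon(U^m|E^nS'^n)\ge m(w-b-\delta/2),\qquad\Hmin^\epsilon(U^m|Y'_m)\ge m(a-w-\delta/2).
\]
The maximally mixed state on the symmetric subspace of $(SS')^{\otimes n}$ is a finite mixture of states $\varphi^{\otimes n}$. By (P2) both bounds hold for it. We purify it with a system $C$ of dimension $g_n$. The result purifies $\tau_{\{1,\dots,n\}}$, so it is the de Finetti attack up to an isometry on the adversary's side. By (P3), conditioning on $C$ costs at most $2\log g_n$, which is at most $m\delta/2$ for large $m$. Since $U^mB^nY'_mC$ is pure, (P1) completes the proof of \eqref{eq:entropies}.

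\step{ii) The Code}
We put
\[
\ell_1:=\lceil m(w-a+2\delta)\rceil,\qquad\ell_2:=\ell_1+\lfloor kmR\rfloor,\qquad\ell_0:=\min\{\ell_2,\lfloor m(w-b-2\delta)\rfloor\}.
\]
By the choice of $\delta$, for large $m$ we have $\ell_2\le mw$ and
\[
\ell_2-\ell_0\le\max\{0,\ m(kR-a+b+4\delta)+2\}\le kmG .
\]
Let $\xi$ be uniform on the nonzero elements of $\mathbb F_{2^{mw}}$. Let $X=(X_0,X_1,X_2)$ be an independent uniform string, whose parts have lengths $\ell_0$, $\ell_2-\ell_0$, and $mw-\ell_2$. The keys are $K:=(\xi,X_0)$ and $K':=X_1$, while $X_2$ is the sender's private randomness.

A message is a string $j$ of $\ell_2-\ell_1$ bits. The sender computes
\begin{equation}\label{eq:encode}
U^m:=\xi^{-1}\bigl(X\oplus(0^{\ell_1},j,0^{mw-\ell_2})\bigr)
\end{equation}
and sends $\rho_{U_1}\otimes\dots\otimes\rho_{U_m}$. For every $j$, the string $U^m$ is uniform and independent of $\xi$. The channel input depends on the keys only through $U^m$, and the attack is independent of the keys. So we are exactly in the situation of i), and $\xi$ is independent of $U^mB^{km}Z$.

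\step{iii) Secrecy and Reliability}
Let $\omega$ be the adversary's view in i). For fixed $j$, the string $X_0$ differs from $[\xi U^m]_{\ell_0}$ by a constant. Lemma~\ref{lem:hash} and \eqref{eq:entropies} show that the state of $KZ$ is $(2\epsilon+2^{-m\delta/2})$-close to $\rho_K\otimes\omega$. This gives 2).

The receiver knows $\xi$ and $[\xi U^m]_{\ell_1}=[X]_{\ell_1}$. By Lemma~\ref{lem:hash} and \eqref{eq:entropies}, for each attack there is a decoder that finds $U^m$ with error probability at most $2\epsilon+4\cdot2^{-m\delta/2}$. For the de Finetti attack this is all we need. For two-way attacks, note that the error probability is affine in the decoder and in the state of $U^mB^{km}$. The decoders form a compact convex set. The states form a convex set, because the adversary can choose between two attacks by a coin toss. By the minimax theorem a single decoder meets the bound for all attacks. From $U^m$ and the keys the receiver obtains $j$ by \eqref{eq:encode}. This gives 1).
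\end{proof}

\section{Secrecy Capacity under Two-Way Attacks}\label{sec:capacity}

We now prove the main results, beginning with fresh randomness.

\begin{theorem}\label{thm:fresh}
For every arbitrarily varying wiretap channel $N$,
\[
\Cfr(N)=\Ccr(N)=F_\ow(N)=F_\iid(N).
\]
\end{theorem}

\begin{proof}
The inequalities $\Cfr\le\Ccr$ and $F_\ow\le F_\iid$ hold by definition. It remains to show $F_\iid\le\Cfr$ and $\Ccr\le F_\ow$.

\step{i) Achievement}
Let $0<R<F_\iid(N)$. We apply Theorem~\ref{thm:code} with $*=\iid$ and $G=0$. We may assume $n=km$, since fewer than $k$ further channel uses can be filled with a fixed input. Put $\eta:=2^{-cm}$. Averaging 1) and 2) over the message, we find a value of $K$ for which, under the de Finetti attack, the error probability is at most $2\eta$ and the state of $MZ$ is $2\eta$-close to $\rho_M\otimes\omega$. We fix this value and make it public.

The sender prepares the codeword and transmits its $n$ subsystems in random order. The symbol $\Gamma_i$ selects $\pi(i)$ uniformly among the unused indices, so $\Gamma$ is equivalent to $\pi$. The receiver undoes the permutation and decodes.

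Theorem~\ref{thm:robust} applies to every admissible attack. As $\Psi$ does not increase the trace, the error probability is at most $2g_n\eta$. As $\Psi$ does not increase the trace norm of Hermitian operators, the state of $MZ\Gamma$ is $2g_n\eta$-close to $\rho_M\otimes g_n\Psi(\omega)$. Hence it is $4g_n\eta$-close to the product of its marginals on $M$ and $Z\Gamma$. Since $g_n$ is polynomial in $n$ and $\eta$ is exponentially small, \eqref{eq:afw} gives $I(M;Z\Gamma)\to0$.

\step{ii) Converse}
Consider an $(n,J)$ code with error probability and leakage at most $\epsilon$ in scenario (a). We use it $L$ times with independent messages and the same $\Gamma$. This defines an ensemble of length $nL$ by
\[
U:=(M_1,\dots,M_L),\qquad\rho_U:=\sum_\gamma\Pr(\Gamma=\gamma)\,\rho_{M_1,\gamma}\otimes\dots\otimes\rho_{M_L,\gamma}.
\]
Fix a one-way attack of length $nL$, and let $B_{(l)}$ be the outputs of the $l$th block. Fano's inequality gives
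\[
I(U;B^{nL})\ge I(U;B^{nL}|\Gamma)-H(\Gamma)\ge\sum_{l=1}^LI(M_l;B_{(l)}|\Gamma)-H(\Gamma)\ge L\bigl((1-\epsilon)\log J-1\bigr)-H(\Gamma).
\]
Furthermore,
\[
I(U;Z)\le I(U;Z\Gamma)=\sum_{l=1}^LI(M_l;Z\,\Gamma M_1\cdots M_{l-1})\le L\epsilon .
\]
For the last step, let the adversary attack block $l$ alone and keep the other jamming systems in her memory. Once she is given $\Gamma$, she can draw the other messages and simulate the other blocks. Letting $L\to\infty$ we obtain $nF_\ow(N)\ge(1-\epsilon)\log J-1-\epsilon$, which proves the converse.
\end{proof}

\begin{remark}
For a classical-quantum channel, the formula of \cite[Theorem 2]{BCDN2} reads
\[
\lim_{k\to\infty}\frac1k\sup_{\cE}\bigl(a_\iid(\cE)-b_\ow(\cE)\bigr)
\]
in our notation. It lies between $F_\ow$ and $F_\iid$. Theorem~\ref{thm:fresh} shows that this same rate is achievable when the eavesdropper sends the jammer her quantum outputs and all the randomness used so far.
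\end{remark}

We turn to the scenario posed in \cite{BCDN2}.

\begin{theorem}\label{thm:secret}
For every arbitrarily varying wiretap channel $N$ and every $G\ge0$,
\begin{equation}\label{eq:secret}
\Csec(N;G)=\sup_k\ \frac1k\ \sup_{\cE\text{ of length }k}\min\bigl\{a_\tw(\cE),\ a_\tw(\cE)-b_\tw(\cE)+kG\bigr\}.
\end{equation}
In particular, $\Csec(N;0)=F_\tw(N)$ and $\Csec(N;G)\le F_\tw(N)+G$. Every rate below \eqref{eq:secret} is achieved with a key $K$ of $O(\log n)$ bits.
\end{theorem}

\begin{proof}
\leavevmode
\step{i) Achievement}
Let $R>0$ be smaller than the right side of \eqref{eq:secret}. We apply Theorem~\ref{thm:code} with $*=\,\tw$ and $m:=\lceil(4/c)\log n\rceil$, so that $2^{-cm}\le n^{-4}$. We run this code for $L:=\lfloor n/(km)\rfloor$ rounds and fill the remaining uses with a fixed input. All rounds use the same key $K$, which has $O(\log n)$ bits. Each round uses a new key $K'$, for a total of at most $nG$ bits. The rate tends to $R$.

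Fix a two-way attack and the messages of all rounds. We claim that after $l$ rounds the state of $K$ and the adversary's memory is $ln^{-4}$-close to $\rho_K\otimes\omega_l$, where $\omega_l$ does not depend on the messages. For $l=0$ this is clear. Suppose it holds for $l-1$. If round $l$ started from $\rho_K\otimes\omega_{l-1}$, it would face an attack independent of its keys, and Theorem~\ref{thm:code} would apply. It would end $n^{-4}$-close to some $\rho_K\otimes\omega_l$ and be decoded wrongly with probability at most $n^{-4}$. The round is a quantum channel acting on $K$ and the memory. So the true initial state changes both numbers by at most $(l-1)n^{-4}$. This proves the claim and bounds the error probability of round $l$ by $ln^{-4}$.

The total error probability is thus at most $n^{-2}$, and the state of $MKZ$ is $n^{-3}$-close to $\rho_M\otimes\rho_K\otimes\omega$ for some state $\omega$. Since $MK$ has $O(n)$ bits, \eqref{eq:afw} gives $I(MK;Z)\to0$.

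\step{ii) Converse}
Consider an $(n,J)$ code with error probability and leakage at most $\epsilon$ in scenario (c). It defines an ensemble $\cE$ of length $n$ with $U:=(M,K,K')$. For every two-way attack,
\begin{align*}
I(U;B^n)&\ge I(M;B^n|KK')\ge(1-\epsilon)\log J-1,\\
I(U;Z)&=I(MK;Z)+I(K';Z|MK)\le\epsilon+nG .
\end{align*}
Hence $\min\{a_\tw(\cE),\,a_\tw(\cE)-b_\tw(\cE)+nG\}\ge(1-\epsilon)\log J-1-\epsilon$.
\end{proof}

\begin{remark}
The bounds in i) hold for each message separately. The codes therefore have small maximal error, and they protect the message whatever its distribution is.
\end{remark}

\begin{remark}
Suppose that the adversary cannot use $E_i$ before channel use $i+D$. Within a group of $k\le D$ uses her attack is then one-way. The proofs of Theorems~\ref{thm:code} and~\ref{thm:secret} go through with $a_\ow$ and $b_\ow$ for such $k$. As $D\to\infty$, the capacity for $G=0$ therefore tends to $F_\ow(N)=\Ccr(N)$.
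\end{remark}

We say that $N$ \textbf{transmits a bit} if there are $k$, states $\rho_0,\rho_1$ on $A^k$, an operator $0\le Q\le\one$ on $B^k$, and numbers $p_0<p_1$ with the following property. Under every two-way attack, $Q$ occurs with probability at most $p_0$ on input $\rho_0$ and at least $p_1$ on input $\rho_1$. No secrecy is required here.

\begin{corollary}\label{cor:det}
Let $N$ be an arbitrarily varying wiretap channel.
\begin{itemize}
\item[1)] If $N$ does not transmit a bit, then $\Cdet(N)=0$.
\item[2)] If $N$ transmits a bit, then $\Cdet(N)=\Csec(N;0)=F_\tw(N)$. This number is positive if and only if $\Ccr(N)>0$.
\end{itemize}
\end{corollary}

\begin{proof}
1) Suppose that there is a code without shared randomness with $J\ge2$ and error probability at most $\epsilon<\frac16$. Split the messages into two sets, each of size at least $J/3$. Let $\rho_0$ and $\rho_1$ be their average codewords, and let $Q$ be the sum of the decoding operators of the second set. Then $N$ transmits a bit, with $p_0=3\epsilon$ and $p_1=1-3\epsilon$.

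2) Send $\rho_0$ or $\rho_1$ a total of $r$ times and measure $Q$ on each block. Conditioned on everything that happened before, each block faces some two-way attack of length $k$. By the Azuma--Hoeffding inequality, comparing the frequency of $Q$ with $(p_0+p_1)/2$ identifies the bit except with probability $\exp(-r(p_1-p_0)^2/2)$. So $O(\log n)$ bits can be announced with vanishing error in $O(\log^2n)$ channel uses.

The sender now draws the key $K$ of Theorem~\ref{thm:secret} privately and transmits the message with it. She announces $K$ \emph{afterwards}. The receiver stores his outputs, decodes $K$, and then decodes the message. The two error probabilities add. The adversary could simulate the announcement from $K$, so the leakage is at most $I(M;ZK)=I(M;Z|K)\le I(MK;Z)$. Thus $\Cdet(N)\ge\Csec(N;0)$, and the reverse inequality is trivial.

If $F_\tw(N)>0$, then $\Ccr(N)=F_\ow(N)>0$. Conversely, if $\Ccr(N)>0$, Theorem~\ref{thm:fresh} gives a code for scenario (b) with error probability and leakage at most $\epsilon$ and with $(1-2\epsilon)\log J>1+\epsilon$. Let the sender draw $\Gamma$ privately, use this code, and then announce $\Gamma$ with error probability at most $\epsilon$. With $U=M$ this is an ensemble with $a_\tw\ge(1-2\epsilon)\log J-1$ and $b_\tw\le\epsilon$. Hence $F_\tw(N)>0$.
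\end{proof}

\section{Investigation of Continuity and of the Gap between the Capacities}\label{sec:gap}

The continuity theorem of \cite{BCDN2} extends to two-way attacks when the randomness is fresh.

\begin{corollary}
For fixed dimensions, $\Cfr(N)$ is uniformly continuous in $N$ with respect to the diamond norm.
\end{corollary}

\begin{proof}
A memoryless attack turns $N$ into two memoryless channels, from $A$ to $B$ and from $A$ to $ES'$. If $N$ changes by $\delta$ in diamond norm, they change by at most $\delta$. By \cite{LS}, the output entropy of their $k$-fold tensor powers then changes by at most $k\phi(\delta)$ on every input, where $\phi$ depends only on the output dimension and $\phi(\delta)\to0$ as $\delta\to0$. So $a_\iid$ and $b_\iid$ change by at most $2k\phi(\delta)$ each, and Theorem~\ref{thm:fresh} gives the claim.
\end{proof}

We now show that Theorems~\ref{thm:fresh} and~\ref{thm:secret} describe very different capacities. Let $\lambda\ge1$ and $\kappa\ge10$ be integers and put $q:=2^\lambda$. We define a classical channel $N_{\lambda,\kappa}$. The sender chooses a ``frequency'' $f\in\mathbb F_q^{2\kappa}$ and a symbol $x\in\mathbb F_q$. The adversary chooses a set $s\subset\mathbb F_q^{2\kappa}$ of $q^\kappa$ frequencies. The outputs are
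\[
B=\bigl(Y,\ x+\langle f,Y\rangle\bigr),\qquad
E=\begin{cases}(f,x)&\text{if }f\in s,\\(f,?)&\text{if }f\notin s,\end{cases}
\]
where $Y$ is uniform on $\mathbb F_q^{2\kappa}$ and independent of everything else. The receiver can read $x$ if he knows $f$. The adversary always learns $f$, but she learns $x$ only if she anticipated $f$. She has no influence on the receiver's output.

\begin{theorem}\label{thm:gap}
For $N=N_{\lambda,\kappa}$ we have $\Ccr(N)=\Cfr(N)=\lambda(1-q^{-\kappa})$, whereas
\[
\frac{\lambda(1-1/\kappa)}{\kappa+\log\kappa+2}\ \le\ \Cdet(N)=\Csec(N;0)\ \le\ \frac{\lambda}{\kappa-2\log\kappa-2}+\frac2{\kappa^2}.
\]
\end{theorem}

\begin{proof}
The channel measures its inputs. An attack therefore amounts to a randomized rule for choosing the sets $s_i$, and the view is generated from $(s^n,E^n)$. For $f=0$ the receiver obtains $x$, so $N$ transmits a bit. By Theorem~\ref{thm:fresh} and Corollary~\ref{cor:det} it suffices to evaluate $F_\ow$ and to bound $F_\tw$.

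\step{i) The Value of $F_\ow$}
Let $U=x^k$ be uniform, and let the sender use one private uniform frequency in all $k$ uses. Then $I(U;B^k)\ge I(U;B^k|f)-H(f)=k\lambda-2\kappa\lambda$. In a one-way attack the sets $s_i$ are independent of $f$, so $I(U;Z)\le k\lambda q^{-\kappa}$. Letting $k\to\infty$ gives $F_\ow\ge\lambda(1-q^{-\kappa})$.

Conversely, let the sets $s_i$ be independent and uniform. Each $x_i$ is then revealed with probability $q^{-\kappa}$, whatever the input is. For every ensemble,
\[
I(U;B^k)-I(U;Z)\le I(U;B^k|Z)\le H(f^kx^k|Z)\le k\lambda(1-q^{-\kappa}).
\]

\step{ii) The Lower Bound on $F_\tw$}
Put $r:=\kappa+\lceil\log\kappa\rceil\le2\kappa$. In the first use, send a uniform symbol $U=x$ with a frequency that is uniform on $\mathbb F_q^r\times\{0\}$. In the next $r$ uses, announce that frequency, using $f=0$. Then $a_\tw=\lambda$ and $b_\tw\le\lambda q^{\kappa-r}\le\lambda/\kappa$, and the length is $r+1\le\kappa+\log\kappa+2$.

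\step{iii) A First Upper Bound on $F_\tw$}
Fix an ensemble of length $n$, with inputs $(f_i,x_i)$. The adversary chooses for $s_i$ a set of $q^\kappa$ most probable values of $f_i$ given $E^{i-1}$. Then
\begin{equation}\label{eq:guess}
\Pr(f_i=f\mid E^{i-1})\le q^{-\kappa}\qquad\text{for all }f\notin s_i .
\end{equation}
It suffices to bound $\Delta:=I(U;B^n)-I(U;E^n)$ for this attack. We put
\[
C_i:=(E^{i-1},B_{i+1},\dots,B_n),\qquad O_i:=(U,C_i),\qquad\iota_i:=I(O_i;f_i|E^{i-1}).
\]
The set $s_i$ is determined by $C_i$, and $B_i$ is independent of $O_i$ given $(f_i,x_i)$. As in \cite{CK}, a telescoping sum gives
\begin{equation}\label{eq:telescope}
H(B^n|X)-H(E^n|X)=\sum_{i=1}^n\bigl(H(B_i|XC_i)-H(E_i|XC_i)\bigr)
\end{equation}
for every random variable $X$. We apply this with $X=U$ and use $H(B^n)\le n(2\kappa+1)\lambda$, $H(B_i|O_i)\ge2\kappa\lambda$, and $H(E^n)=\sum_iH(E_i|E^{i-1})$. The result is
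\begin{equation}\label{eq:first}
\Delta\le n\lambda-\sum_iI(O_i;E_i|E^{i-1})\le n\lambda-\sum_i\iota_i .
\end{equation}

\step{iv) A Second Upper Bound on $F_\tw$}
Applying \eqref{eq:telescope} with $X=U$ and with constant $X$ gives
\[
\Delta=\sum_i\bigl(I(U;B_i|C_i)-I(U;E_i|C_i)\bigr).
\]
Let $E_i^\circ$ equal $E_i$ if $f_i\in s_i$ and a fixed symbol otherwise. It is a function of $E_i$, so the $i$th term is at most $I(U;B_i|C_iE_i^\circ)$. If $f_i\in s_i$, then $E_i^\circ$ determines the input and nothing is contributed. Writing $P_0$ for the uniform distribution on the receiver's alphabet, we see that the $i$th term is at most
\begin{equation}\label{eq:term}
\mathbb E\Bigl[\Pr(f_i\notin s_i\mid O_i)\;D\bigl(P_{B_i|O_i,\,f_i\notin s_i}\,\big\|\,P_0\bigr)\Bigr].
\end{equation}

We need a bound on such divergences. Consider any input distribution, and let $p$ be its frequency marginal. Two independent outputs agree with probability at most $q^{-2\kappa}\bigl(q^{-1}+\sum_fp(f)^2\bigr)$, because for different frequencies the last components agree with probability $1/q$. The entropy is at least the collision entropy, and it is also at least $H(Y)=2\kappa\lambda$. Therefore
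\begin{equation}\label{eq:collision}
D(P_B\|P_0)\le\min\Bigl\{\lambda,\ \log\bigl(1+q\max_fp(f)\bigr)\Bigr\}.
\end{equation}

Put $\vartheta:=1/(q\kappa^2)$ and $\Upsilon:=\log(\vartheta q^\kappa/e)=(\kappa-1)\lambda-2\log\kappa-\log e$. Then $\Upsilon>0$ since $\kappa\ge10$. Fix a value of $O_i$ and let $p$ be the conditional distribution of $f_i$. Call a frequency outside $s_i$ heavy if $p(f)>\vartheta$ and light otherwise. Let $\mu$ and $\mu'$ be the total probabilities of the heavy and of the light frequencies. By convexity of the relative entropy and \eqref{eq:collision}, the quantity inside the expectation in \eqref{eq:term} is at most
\[
\mu\lambda+\mu'\log(1+q\vartheta/\mu')\le\mu\lambda+q\vartheta\log e .
\]
On the other hand, \eqref{eq:guess} and the log-sum inequality give
\[
D\bigl(p\,\big\|\,P_{f_i|E^{i-1}}\bigr)\ge\mu\log(\vartheta q^\kappa)+(1-\mu)\log(1-\mu)\ge\mu\Upsilon .
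\]
The expectation of the left side is $\iota_i$. Consequently
\begin{equation}\label{eq:second}
\Delta\le\frac\lambda\Upsilon\sum_i\iota_i+nq\vartheta\log e .
\end{equation}
We multiply \eqref{eq:first} by $\lambda/\Upsilon$ and add \eqref{eq:second}. This gives
\[
\frac\Delta n\le\frac{\lambda^2}{\Upsilon+\lambda}+\frac{\log e}{\kappa^2}\le\frac\lambda{\kappa-2\log\kappa-2}+\frac2{\kappa^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:gap}
For all $\beta,\epsilon>0$ there is a classical channel $N$, whose receiver output does not depend on the state, with the following properties.
\begin{itemize}
\item[1)] $\Ccr(N)=\Cfr(N)\ge\beta$, but $\Csec(N;G)\le G+\epsilon$ for all $G\ge0$.
\item[2)] Codes whose fresh randomness takes at most $2^{nG}$ values achieve no rate above $G+\epsilon$.
\item[3)] There is a classical channel $N'$ with $\Csec(N';0)=0$ and $\Cdet(N\otimes N')\ge\beta$.
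\end{itemize}
\end{corollary}

\begin{proof}
Take $N=N_{\lambda,\kappa}$ with $\lambda\ge2\beta$ and $\kappa$ large. Then 1) follows from Theorems~\ref{thm:secret} and~\ref{thm:gap}. A code as in 2) is a code for scenario (c) with constant $K$ and $K'=\Gamma$, so 2) follows from 1).

For 3), let $N'$ deliver a vector in $\mathbb F_q^{2\kappa}$ without noise to both the receiver and the adversary. Then $a_\tw=b_\tw$ for every ensemble, so $\Csec(N';0)=0$. For $N\otimes N'$ let $U=x$ and $f$ be uniform and independent, and send $f$ through $N'$ as well. This ensemble has length one, $a_\tw=\lambda$, and $b_\tw\le\lambda q^{-\kappa}$. Corollary~\ref{cor:det} gives $\Cdet(N\otimes N')\ge\lambda(1-q^{-\kappa})\ge\beta$.
\end{proof}

Part 2) shows that Ahlswede's elimination technique has no analogue for fresh randomness: a positive rate of it is needed to reach $\Cfr$.

\section{Conclusion}

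We have determined the secrecy capacities of arbitrarily varying quantum wiretap channels when jammer and eavesdropper communicate in both directions. With fresh randomness their cooperation gains them nothing, and the capacity is the continuous quantity known for one-way attacks. With randomness that must stay secret the capacity is $F_\tw$, and logarithmically many key bits attain it. Without shared randomness it is $F_\tw$ or zero. The gap between the two formulas can be almost the whole capacity, even for classical channels. Excluding reports from the eavesdropper to the jammer is therefore a substantial assumption.

Like the formula of \cite{BCDN2}, our formulas are multi-letter expressions, and so is the condition of transmitting a bit. We do not know whether $F_\tw$ is continuous. We also do not know whether it can vanish while $\Ccr$ is positive; by Corollary~\ref{cor:det} this could only happen for a channel that does not transmit a bit.

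\begin{thebibliography}{99}

\bibitem{Ahl1} R. Ahlswede, Elimination of correlation in random codes for arbitrarily varying channels, Z. Wahrscheinlichkeitstheorie verw. Gebiete, Vol. 44, 159--175, 1978.

\bibitem{Ahl2} R. Ahlswede, Arbitrarily varying channels with states sequence known to the sender, IEEE Trans. Inform. Theory, Vol. 32, 621--629, 1986.

\bibitem{AB} R. Ahlswede and V. Blinovsky, Classical capacity of classical-quantum arbitrarily varying channels, IEEE Trans. Inform. Theory, Vol. 53, 526--533, 2007.

\bibitem{AN} A. Anshu and Q. T. Nguyen, A simple proof of unitary parallelization via port-based teleportation, arXiv:2610.30761, 2026.

\bibitem{BT} M. Bellare and S. Tessaro, Polynomial-time, semantically-secure encryption achieving the secrecy capacity, arXiv:1201.3160, 2012.

\bibitem{BBB} C. H. Bennett, G. Brassard, and S. Breidbart, Quantum cryptography II: How to re-use a one-time pad safely even if P=NP, Natural Computing, Vol. 13, 453--458, 2014.

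\bibitem{BBS} I. Bjelakovi\'c, H. Boche, and J. Sommerfeld, Capacity results for arbitrarily varying wiretap channels, arXiv:1209.5213, 2012.

\bibitem{BBT} D. Blackwell, L. Breiman, and A. J. Thomasian, The capacities of certain channel classes under random coding, Ann. Math. Statist., Vol. 31, 558--567, 1960.

\bibitem{BCC} H. Boche, M. Cai, and N. Cai, Message transmission over classical quantum channels with a jammer with side information: message transmission capacity and resources, arXiv:1801.10550, 2018.

\bibitem{BCDN1} H. Boche, M. Cai, C. Deppe, and J. N\"otzel, Classical-quantum arbitrarily varying wiretap channel: Ahlswede dichotomy, positivity, resources, super activation, arXiv:1307.8007, 2013.

\bibitem{BCDN2} H. Boche, M. Cai, C. Deppe, and J. N\"otzel, Classical-quantum arbitrarily varying wiretap channel: common randomness assisted code and continuity, arXiv:1606.01768, 2016.

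\bibitem{BCDN3} H. Boche, M. Cai, C. Deppe, and J. N\"otzel, Classical-quantum arbitrarily varying wiretap channel: secret message transmission under jamming attacks, arXiv:1702.03483, 2017.

\bibitem{BCDN4} H. Boche, M. Cai, C. Deppe, and J. N\"otzel, Secret message transmission over quantum channels under adversarial quantum noise: secrecy capacity and super-activation, arXiv:1712.05702, 2017.

\bibitem{BDNW} H. Boche, C. Deppe, J. N\"otzel, and A. Winter, Fully quantum arbitrarily varying channels: random coding capacity and capacity dichotomy, Proc. IEEE Int. Symp. Inform. Theory, 2018.

\bibitem{CWY} N. Cai, A. Winter, and R. W. Yeung, Quantum privacy and quantum wiretap channels, Problems of Information Transmission, Vol. 40, 318--336, 2004.

\bibitem{CKR} M. Christandl, R. K\"onig, and R. Renner, Postselection technique for quantum channels with applications to quantum cryptography, Phys. Rev. Lett., Vol. 102, 020504, 2009.

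\bibitem{CK} I. Csisz\'ar and J. K\"orner, Broadcast channels with confidential messages, IEEE Trans. Inform. Theory, Vol. 24, 339--348, 1978.

\bibitem{CN} I. Csisz\'ar and P. Narayan, The capacity of the arbitrarily varying channel revisited: positivity, constraints, IEEE Trans. Inform. Theory, Vol. 34, 181--193, 1988.

\bibitem{Dev} I. Devetak, The private classical capacity and quantum capacity of a quantum channel, IEEE Trans. Inform. Theory, Vol. 51, 44--55, 2005.

\bibitem{DJL} B. K. Dey, S. Jaggi, and M. Langberg, Sufficiently myopic adversaries are blind, IEEE Trans. Inform. Theory, Vol. 65, 5718--5736, 2019.

\bibitem{DFR} F. Dupuis, O. Fawzi, and R. Renner, Entropy accumulation, Comm. Math. Phys., Vol. 379, 867--913, 2020.

\bibitem{GCP} Z. Goldfeld, P. Cuff, and H. H. Permuter, Arbitrarily varying wiretap channels with type constrained states, arXiv:1601.03660, 2016.

\bibitem{GV} O. Gossner and N. Vieille, How to play with a biased coin?, Games and Economic Behavior, Vol. 41, 206--226, 2002.

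\bibitem{HN} M. Hayashi and H. Nagaoka, General formulas for capacity of classical-quantum channels, IEEE Trans. Inform. Theory, Vol. 49, 1753--1768, 2003.

\bibitem{IH} S. Ishizaka and T. Hiroshima, Quantum teleportation scheme by selecting one of multiple output ports, Phys. Rev. A, Vol. 79, 042306, 2009.

\bibitem{JWJB} C. R. Janda, M. Wiese, E. A. Jorswieck, and H. Boche, Arbitrarily varying wiretap channels with non-causal side information at the jammer, arXiv:2001.03035, 2020.

\bibitem{Kop} P. Kopszak, D. Grinko, A. Burchardt, M. Ozols, M. Studzi\'nski, and M. Mozrzymas, Entanglement recycling in two-step port-based teleportation, arXiv:2504.00710, 2025.

\bibitem{LS} D. Leung and G. Smith, Continuity of quantum channel capacities, Comm. Math. Phys., Vol. 292, 201--215, 2009.

\bibitem{MFSR} T. Metger, O. Fawzi, D. Sutter, and R. Renner, Generalised entropy accumulation, Comm. Math. Phys., Vol. 405, 261, 2024, arXiv:2203.04989.

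\bibitem{MSK} M. Mozrzymas, M. Studzi\'nski, and P. Kopszak, Optimal multi-port-based teleportation schemes, Quantum, Vol. 5, 477, 2021, arXiv:2011.09256.

\bibitem{NWB} J. N\"otzel, M. Wiese, and H. Boche, The arbitrarily varying wiretap channel: secret randomness, stability and super-activation, arXiv:1501.07439, 2015.

\bibitem{PLLP} S. Pirandola, R. Laurenza, C. Lupo, and J. L. Pereira, Fundamental limits to quantum channel discrimination, npj Quantum Information, Vol. 5, 50, 2019.

\bibitem{RR1} J. M. Renes and R. Renner, Noisy channel coding via privacy amplification and information reconciliation, IEEE Trans. Inform. Theory, Vol. 57, 7377--7385, 2011.

\bibitem{RR2} J. M. Renes and R. Renner, One-shot classical data compression with quantum side information and the distillation of common randomness or secret keys, IEEE Trans. Inform. Theory, Vol. 58, 1985--1991, 2012.

\bibitem{SHO} S. Strelchuk, M. Horodecki, and J. Oppenheim, Generalized teleportation and entanglement recycling, Phys. Rev. Lett., Vol. 110, 010505, 2013.

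\bibitem{SSMH} M. Studzi\'nski, S. Strelchuk, M. Mozrzymas, and M. Horodecki, Port-based teleportation in arbitrary dimension, Scientific Reports, Vol. 7, 10871, 2017.

\bibitem{TBY} M. Tahmasbi, M. R. Bloch, and A. Yener, Learning an adversary's actions for secret communication, arXiv:1807.08670, 2018.

\bibitem{Tom} M. Tomamichel, Quantum Information Processing with Finite Resources, Springer, 2016.

\bibitem{TSSR} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, Leftover hashing against quantum side information, IEEE Trans. Inform. Theory, Vol. 57, 5524--5535, 2011.

\bibitem{WS} P. Wang and R. Safavi-Naini, A model for adversarial wiretap channel, arXiv:1312.6457, 2013.

\bibitem{WNB} M. Wiese, J. N\"otzel, and H. Boche, A channel under simultaneous jamming and eavesdropping attack: correlated random coding capacities under strong secrecy criteria, arXiv:1410.8078, 2014.

\bibitem{Win} A. Winter, Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints, Comm. Math. Phys., Vol. 347, 291--313, 2016.

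\bibitem{Wyn} A. D. Wyner, The wire-tap channel, Bell System Technical Journal, Vol. 54, 1355--1387, 1975.

\end{thebibliography}

\end{document}
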